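\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Bayesian Bandits with Delayed Feedback via Doubling Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guha, Munagala and P\'al showed that the Bayesian multi-armed bandit problem
with horizon $T$ and feedback delays $o(T/\log T)$ has a polynomial time
constant factor approximation. We give a self-contained proof of about one
page. The policy solves the usual linear program for the problem without
delays and runs all the resulting single-arm policies together. In round $k$
it plays every surviving arm $2^k$ times, and then it waits once for all the
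feedback. This gives a $32$-approximation, with budgets and arbitrary priors,
whenever the largest delay is at most $T/(2\log_2T)$.
\end{abstract}

\section{Introduction}
A decision maker who spreads a limited number of trials over alternatives of
unknown quality must trade learning against earning. The standard model for
this is the Multi-Armed Bandit (MAB) problem~\cite{Robbins}, and most work on it
assumes that each trial is observed before the next is chosen. Late
observations were studied as early as 1964~\cite{Anderson}, but the first
constant factor approximation for the Bayesian problem with delays came only
with the work of Guha, Munagala and P\'al~\cite{GMP}. This paper gives a short
proof of their main theorem.

\subsection{Problem Statement and a Motivating Example}
There are $n$ independent arms. Arm $i$ produces nonnegative outcomes that are
i.i.d.\ from an unknown distribution, which is itself drawn from a known prior.
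A play pays its outcome, subject to a budget $B_i$ on the arm. In each of $T$
steps a policy plays one arm or waits. The outcome of a play of arm $i$ at step
$s$ can be used from step $s+\delta_i+1$ onward. We write
$\delta=\max_i\delta_i$, and $\OPT$ for the largest expected total payment of
any policy. An $\alpha$-approximation is a policy, possibly randomized, whose
expected payment is at least $\OPT/\alpha$.

For example, the arms may be advertisers who pay when a displayed advertisement
leads to a purchase. Purchases are reported long after the display, and many
other displays have to be allocated in the meantime.

\subsection{Our Results and Techniques}
We first recall the existing proofs. The argument of~\cite{GMP} starts from
single-arm policies that respect the delays. Such a policy must remember its
pending plays, so its state space is exponential. The policies are therefore
made block structured, then delay-free, then well-structured, and then
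truncated. A linear program (LP) is solved over the resulting class, and its
policies are interleaved by priority. Guha and Munagala~\cite{GM13} refine this
approach.

The closest work is a recent paper of Guha~\cite{G26}. As part of a theory of
episodic bandits with budgets on the number of plays, it compares directly with
the LP for the problem \emph{without} delays. It obtains a factor tending to $2$
when $\delta\log\delta=o(T)$, which is the same range as $\delta=o(T/\log T)$.
That analysis uses an execution algorithm with tuned parameters, a time reserve
and a prefix bound. We use the same benchmark, and we do not improve on its
approximation factor. Our contribution is a simpler policy with a simpler
analysis.

\begin{itemize}
\item In Section~\ref{sec:main} we prove the theorem of~\cite{GMP}. All arms
advance together in rounds of doubling size. Doubling wastes at most half of
the plays, and every useful play is preceded by at most $\log_2T$ waits. The
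only result we use without proof is that LPs can be solved in polynomial time.

\item The appendices, which the main proof does not need, reuse its lemmas.
Appendix~\ref{app:sharp} recovers the factor $2+o(1)$ and covers all delays
$O(T/\log T)$. Appendix~\ref{app:alloc} recovers the theorem of~\cite{GMP} on
budgeted allocation.
\end{itemize}

The simplification comes from paying for the delay once per round, for all arms
at the same time. No feedback is pending when a decision is made. Consequently
there is no scheduler, no ordering of the arms, and no separate treatment of
arms that have been played many times. The delays enter the proof through one
additive term, $\delta\lfloor\log_2T\rfloor$.

\subsection{Other Related Work}
The ingredients are known. The LP is the standard weakly coupled
relaxation~\cite{Whittle,GM13}. Lemma~\ref{lem:prefix} is a form of the
Truncation Theorem of~\cite{GMP} and of the decreasing returns property of
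Farias and Madan~\cite{FM}; here it is read off from the LP constraints.
Charging an arm for the time used by the other, independent arms follows the
analysis of instantaneous feedback in~\cite{GMP} and the stochastic knapsack
literature~\cite{DGV}.

Feeding stored outcomes to a simulated policy appears in~\cite{GMP,JGS}, and
doubling the exploration of an arm appears in~\cite{GM13}. Geometric batches
are standard in regret minimization~\cite{PRCS,KMS}. In particular, our rounds
have the same shape as those of batched arm elimination~\cite{EKMM}, with the
LP deciding which arms survive. A footnote of~\cite{GMP} announces, without
proof, an extension to delays $O(T/\log\log T)$. That claim is not part of
their theorem, and we do not address it.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Input: Posterior Spaces.}
As in~\cite{GMP}, arm $i$ is given as a directed acyclic graph $\S_i$ whose
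root is the prior. A state records a set of observations. It thus determines
the posterior, the budget spent, and the number of plays made, which we call
its \emph{depth}. A play from state $u$ moves the arm to $v$ with probability
$p_{uv}$ and has expected payment $r_u\ge0$.

The state of an arm always means its true state, which accounts for all its
plays, reported or not. Delays restrict what a policy knows, but they do not
change $p_{uv}$ or $r_u$. We may therefore credit exactly $r_u$ for every play
from $u$, without changing the expected payment of any policy. We may also draw
in advance the \emph{path} $U_{i,0},U_{i,1},\dots,U_{i,T}$ of each arm, starting
at its root. The paths are independent Markov chains, and the $t$-th play of
arm $i$, whenever it is made, is made from $U_{i,t-1}$.

\medskip\noindent{\bf Budgets.}
Let $g(X,s)\ge0$ be the payment for outcome $X$ when the earlier outcomes of the
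arm sum to $s$. We only assume that $g$ is non-increasing in $s$. This covers
the convention of~\cite{GMP}, where plays pay nothing once the budget is
exceeded, and also the hard cap $g(X,s)=\min\{X,(B_i-s)^+\}$, where
$z^+=\max\{z,0\}$. Given a state $u$, the next two outcomes $X,X'$ have the same
distribution. Hence
\begin{equation}\label{eq:super}
\sum_v p_{uv}r_v=\E[g(X',s+X)\mid u]\le\E[g(X',s)\mid u]=r_u .
\end{equation}
We need nothing else about priors or budgets.

\medskip\noindent{\bf Single-arm Policies.}
Our single-arm policies ignore delays. Such a policy walks along the path of
arm $i$, and at each state it tosses a private coin to decide whether to play
or to stop for good. Let $\tau_i\in\{0,\dots,T\}$ be its number of plays. The
coins and the first $t-1$ outcomes of the arm determine whether $\tau_i\ge t$.

\section{A Constant Factor under Delayed Feedback}
\label{sec:main}

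\begin{theorem}\label{thm:main}
If $\delta\log_2T\le T/2$, then a $32$-approximation to the Bayesian MAB problem
with delayed feedback can be computed in time
$\mathrm{poly}(T,\sum_i|\S_i|)$.
\end{theorem}

If $\delta_i=o(T/\log T)$, the hypothesis holds for all large $T$, so this
implies~\cite[Theorem~3]{GMP}. We obtain single-arm policies from an LP
(Step~1), bound the loss from cutting one of them short (Step~2), and run them
together in rounds (Step~3).

\subsection{Step 1: The LP without Delays}
Take a variable $y_v$ for every state $v$ of depth less than $T$, over all arms.
Write $x_v=1$ if $v$ is a root, and $x_v=\sum_u y_up_{uv}$ otherwise. For
$0<c\le1$, consider the polynomial size program
\[
\LP(c):\qquad \text{maximize }\sum_v r_vy_v\quad\text{subject to}\quad
\sum_v y_v\le cT,\qquad 0\le y_v\le x_v\ \text{ for all }v .
\]
Given a feasible $y$, the single-arm policy of each arm plays at state $v$ with
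probability $y_v/x_v$, where $0/0=0$.

\begin{lemma}\label{lem:lp}
The value of $\LP(c)$ is at least $c\cdot\OPT$. For every feasible $y$, the
single-arm policies play from each state $v$ with probability $y_v$. In
particular, $\sum_i\E[\tau_i]\le cT$.
\end{lemma}
\begin{proof}
Let $y_v$ be the probability that an optimal policy plays from $v$. That policy
reaches $v$ with probability $x_v$ and makes at most $T$ plays. So $y$ is
feasible for $\LP(1)$ with value $\OPT$, and $cy$ is feasible for $\LP(c)$.
For the second claim, induction on depth shows that the single-arm policy
reaches $v$ with probability $x_v$, and so plays from it with probability $y_v$.
\end{proof}

\subsection{Step 2: Cutting an Arm Short}
Fix a feasible $y$, and let $R_i=\sum_{v\in\S_i}r_vy_v$.

\begin{lemma}\label{lem:prefix}
Let $A\le T$ be a random integer, independent of the path and coins of arm $i$.
A policy that always plays arm $i$ at least $\min\{\tau_i,A\}$ times earns at
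least $R_i\,\E[A^+]/T$ from it in expectation.
\end{lemma}
\begin{proof}
Let $a_t$ be the sum of $r_uy_u$ over the states $u\in\S_i$ of depth $t-1$. By
Lemma~\ref{lem:lp}, $a_t=\E[r_{U_{i,t-1}}\mathbf 1\{\tau_i\ge t\}]$. With $u$
ranging over depth $t-1$ and $v$ over depth $t<T$, the constraint $y_v\le x_v$
and \eqref{eq:super} give
\[
a_{t+1}=\sum_v r_vy_v\le\sum_u y_u\sum_v p_{uv}r_v\le\sum_u y_ur_u=a_t .
\]
So $a_1\ge\dots\ge a_T$, and these numbers sum to $R_i$. Rewards are nonnegative
and $A$ is independent of the arm. Conditioned on $A$, the arm therefore earns
at least $\sum_{1\le t\le A}a_t\ge R_iA^+/T$ in expectation.
\end{proof}

\subsection{Step 3: Doubling Rounds}
The final policy is shown in Figure~\ref{fig:double}.

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.6in}
\begin{enumerate}
\item Solve $\LP(1/8)$ to obtain the single-arm policies.
\item For $k=0,1,2,\dots$, until $T$ steps have elapsed or no arm qualifies:
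\begin{enumerate}
\item Play $2^k$ times each arm $i$ with $\tau_i\ge2^k$, in any order.
\item Wait $\delta$ steps.
\end{enumerate}
\end{enumerate}
\end{minipage}}}
\caption{\label{fig:double}The policy {\bf Double}.}
\end{figure}

This policy respects the delays. An arm that has taken part in all rounds
before round $k$ has been played $2^k-1$ times, and all these outcomes have
arrived. Running its single-arm policy on them decides whether $\tau_i\ge2^k$.
An arm that has missed a round never qualifies again.

\begin{lemma}\label{lem:double}
{\bf Double} earns at least $R_i/4$ in expectation from each arm $i$.
\end{lemma}
\begin{proof}
Consider the schedule before it is cut off at step $T$. If the last round of arm
$j$ is round $k$, then the arm gets $2^{k+1}-1$ plays and $\tau_j\ge2^k$. So
every arm $j$ gets at most $2\tau_j$ plays. For $t\le\tau_i$, the $t$-th play of
arm $i$ occurs in round $\lfloor\log_2t\rfloor$, and hence no later than step
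\[
t+\delta\lfloor\log_2T\rfloor+2\sum_{j\ne i}\tau_j .
\]
Thus arm $i$ is played at least $\min\{\tau_i,A\}$ times within the horizon,
where
\[
A=T-\delta\lfloor\log_2T\rfloor-2\sum_{j\ne i}\tau_j .
\]
This integer depends only on the paths and coins of the other arms, and
$\E[A]\ge T-T/2-2\cdot T/8=T/4$. Now apply Lemma~\ref{lem:prefix}.
\end{proof}

Summing over the arms, {\bf Double} earns at least
$\frac14\sum_iR_i\ge\OPT/32$ by Lemma~\ref{lem:lp}. This proves
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small
\bibitem{Anderson} T.~W. Anderson. Sequential analysis with delayed
observations. \emph{J. Amer. Statist. Assoc.}, 59:1006--1015, 1964.

\bibitem{DGV} B.~C. Dean, M.~X. Goemans, and J.~Vondr\'ak. Approximating the
stochastic knapsack problem: The benefit of adaptivity. \emph{Math. Oper. Res.},
33(4):945--964, 2008.

\bibitem{EKMM} H.~Esfandiari, A.~Karbasi, A.~Mehrabian, and V.~Mirrokni. Regret
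bounds for batched bandits. arXiv:1910.04959, 2019.

\bibitem{FM} V.~F. Farias and R.~Madan. The irrevocable multiarmed bandit
problem. \emph{Oper. Res.}, 59(2):383--399, 2011.

\bibitem{G26} S.~Guha. Planned restlessness: Delayed meta bandits with budgets.
arXiv:2610.38955, 2026.

\bibitem{GM13} S.~Guha and K.~Munagala. Approximation algorithms for Bayesian
multi-armed bandit problems. arXiv:1306.3525, 2013.

\bibitem{GMP} S.~Guha, K.~Munagala, and M.~P\'al. Multi-armed bandit problems
with delayed feedback. arXiv:1011.1161, 2010.

\bibitem{JGS} P.~Joulani, A.~Gy\"orgy, and C.~Szepesv\'ari. Online learning
under delayed feedback. In \emph{ICML}, 2013.

\bibitem{KMS} A.~Karbasi, V.~Mirrokni, and M.~Shadravan. Parallelizing Thompson
sampling. arXiv:2106.01420, 2021.

\bibitem{PRCS} V.~Perchet, P.~Rigollet, S.~Chassang, and E.~Snowberg. Batched
bandit problems. \emph{Ann. Statist.}, 44(2):660--681, 2016.

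\bibitem{Robbins} H.~Robbins. Some aspects of the sequential design of
experiments. \emph{Bull. Amer. Math. Soc.}, 58:527--535, 1952.

\bibitem{Whittle} P.~Whittle. Restless bandits: Activity allocation in a
changing world. \emph{J. Appl. Probab.}, 25A:287--298, 1988.
\end{thebibliography}

\appendix

\section{Sharper Constants and Longer Delays}
\label{app:sharp}
The constant improves if the batches grow more slowly and the arms are given
priorities, as in~\cite{GMP}. The following bound has the same form as the one
in~\cite{G26}. We include it to show that it also follows from
Lemmas~\ref{lem:lp} and~\ref{lem:prefix}.

\begin{theorem}\label{thm:sharp}
Let $q>1$ be rational, and suppose that $w=\delta\lceil\log_qT\rceil/T<1$. Then
a $2q/(1-w)^2$-approximation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Solve $\LP(1)$. Let $m_0=0$ and $m_{k+1}=\lfloor qm_k\rfloor+1$. Batch $k$ of an
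arm consists of its plays numbered $m_k+1,\dots,m_{k+1}$. Arm $i$ undertakes
this batch if $\tau_i>m_k$, and it rests for $\delta$ steps after each batch, so
that this test can be made. Give the arms independent uniform ranks
$z_i\in[0,1]$. At each step, play the arm of least rank among those that are
neither resting nor finished, if there is one.

Let $M_j$ be the total size of the batches that arm $j$ would undertake without
a horizon. If $m_k<\tau_j\le m_{k+1}$, then
$M_j=m_{k+1}\le q(\tau_j-1)+1$. So $M_j\le q\tau_j$ always. Since
$m_k\ge q^{k-1}$ for $k\ge1$, an arm rests at most $\lceil\log_qT\rceil$ times
before its $t$-th play, for any $t\le T$.

Let $t\le\tau_i$. Until the $t$-th play of arm $i$, every step is a play of $i$,
a rest step of $i$, or a play of an arm of smaller rank. So
Lemma~\ref{lem:prefix} applies with
\[
A=(1-w)T-\sum_{j:\,z_j<z_i}M_j .
\]
We have $\E[A\mid z_i]\ge(1-w-qz_i)T$, and therefore
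\[
\frac{\E[A^+]}{T}\ge\int_0^1(1-w-qz)^+\,dz=\frac{(1-w)^2}{2q}.
\]
Sum over the arms and use Lemma~\ref{lem:lp}.
\end{proof}

If $\delta\ge1$ and $\eta=\delta\ln T/T$ tends to $0$, then taking
$q=1+\Theta(\sqrt\eta)$ gives $w=O(\sqrt\eta)$ and the factor $2+O(\sqrt\eta)$.
If $\delta\le CT/\log_2T$ for a constant $C>0$, then taking
$q=2^{\lceil4C\rceil}$ gives $w\le1/2$ for large $T$, and the constant factor
$8q$.

\section{Extension to Budgeted Allocation}
\label{app:alloc}
In this problem from~\cite{GMP}, there are $T_j$ impressions of type $j$, and
they arrive in an order that does not depend on the outcomes. Giving one to
bidder $i$ is a play of arm $(i,j)$. The play yields the bid $b_{ij}$ or $0$, and
it is reported after $\delta_{ij}$ further arrivals of type $j$. The arms are
independent. Bidder $i$ pays the total yield of her arms, capped at $B_i>0$.

\begin{theorem}
If $\delta_{ij}\log_2T_j\le T_j/2$ for all $i,j$, then a $37$-approximation to
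budgeted allocation with delayed feedback can be computed in polynomial time.
\end{theorem}
\begin{proof}
Give every arm $(i,j)$ the hard cap $B_i$, and let $Y_{ij}\le B_i$ be its capped
total. Bidder $i$ then pays $\min\{B_i,\sum_jY_{ij}\}$. Impose the constraints of
$\LP(1/8)$ for each type $j$, with horizon $T_j$, and let $R_{ij}$ be the
contribution of arm $(i,j)$ to the objective of that LP. Maximize $\sum_iV_i$
subject also to $0\le V_i\le B_i$ and $V_i\le\sum_jR_{ij}$. As in
Lemma~\ref{lem:lp}, the play probabilities and expected payments of an optimal
policy, divided by $8$, form a feasible solution. So $\sum_iV_i\ge\OPT/8$.

Using this solution, run the rounds of {\bf Double} separately for each type.
The variables $Y_{ij}$ are independent across $j$. The proof of
Lemma~\ref{lem:double} applies to any feasible solution, so
$\E[Y_{ij}]\ge R_{ij}/4$. Since $\min\{1,\sum_jb_j\}\ge1-\prod_j(1-b_j)$ for
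$b_j\in[0,1]$, the expected payment of bidder $i$ is at least
\[
B_i\Bigl(1-\prod_j\bigl(1-\E[Y_{ij}]/B_i\bigr)\Bigr)
\ge B_i\bigl(1-e^{-V_i/(4B_i)}\bigr)\ge(1-e^{-1/4})V_i .
\]
The last step uses concavity and $V_i\le B_i$. Finally,
$8/(1-e^{-1/4})<37$.
\end{proof}

\end{document}
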